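\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Burniat surfaces with $K^2=5$]{Burniat surfaces with $K^2=5$ and bicanonical maps of degree 4: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract} Lei Zhang proved that a minimal surface of general type with $p_g=0$ and $K^2=5$ is a Burniat surface if its bicanonical map has degree 4 and smooth image. We give a short proof. One application of Kawamata--Viehweg vanishing and a trace argument show that twice the ramification divisor is a pull-back. This forces the bicanonical map to be a bidouble cover, and Riemann--Roch then determines its branch data.

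\section{Introduction}

Consider a minimal surface $S$ of general type with $p_g(S)=0$, the map $\phi$ defined by $|2K_S|$, and its image $\Sigma$. When $K_S^2\geq 5$, the map $\phi$ is a morphism \cite{Re} of degree at most 4 \cite{M}. Mendes Lopes and Pardini showed that degree 4 requires $K_S^2\leq 6$ \cite{MP2}, and that for $K_S^2=6$ it occurs only for Burniat surfaces \cite{MP1}. Their survey \cite{MP3} asks for a similar description when $K_S^2=5$. Zhang gave the following answer.

\begin{Theorem}[Theorem 1.1 in \cite{Z}]\label{main}
Suppose that $S$ is a smooth minimal surface of general type, that $p_g(S)=q(S)=0$ and $K_S^2=5$, and that the bicanonical map has degree 4 onto a smooth surface. Then $S$ is a Burniat surface.
\end{Theorem}

\begin{Remark}
A second theorem in \cite{Z} restricts the possible singular bicanonical images. That case is not treated here.
\end{Remark}

To our knowledge, the only earlier proof of Theorem \ref{main} is the original one. It follows the method of \cite{MP1}, as does Shin's proof of the analogue for $K^2=4$ \cite{Sh}. One first finds a $(-4)$-curve on $S$ by a long case analysis. One then uses torsion classes to build irregular double covers of $S$, studies their Albanese pencils, counts double fibers, and obtains the Galois group of $\phi$ from three hyperelliptic fibrations. This relies on de Franchis' theorem, the inequalities of Miyaoka and Arakelov, and Xiao's theorem on pencils of genus 2.

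The proof below uses none of these steps or theorems. Let $R$ be the ramification divisor of $\phi$. If $2R$ is the pull-back of a divisor on the del Pezzo surface $\Sigma$, then all local monodromies are double transpositions, so $\phi$ is Galois. To see that $2R$ is a pull-back, we show by a vanishing theorem that $\phi$ is branched along at least eight of the ten lines of $\Sigma$. The trace-free part of an equation of $2R$ then vanishes so much over these lines that it must be zero.

Three intermediate statements are known from \cite{MP1} and \cite{Z}; they are credited and proved in Section \ref{divisors}. Moreover, Zhang notes in \cite[Section 6]{Z}, within a proof by contradiction, that $2R$ would be a pull-back if all ten lines were in the branch locus.

Section \ref{prelim} contains general facts on covers, and Section \ref{examples} recalls the Burniat surfaces. Section \ref{divisors} treats the pull-backs of lines and conics and states the key result, Proposition \ref{key}. We deduce the theorem from it in Section \ref{proofmain} and prove it in Section \ref{proofkey}.

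\textbf{Notations and conventions:} Surfaces are connected, complex and projective. The sign $\equiv$ stands for linear equivalence, and $=$ between divisors is an actual equality. The ramification divisor of a finite morphism of smooth surfaces is the zero divisor of its Jacobian; a curve with ramification index $r$ has multiplicity $r-1$ in it. A bidouble cover is a finite Galois cover with group $\mathbb{Z}_2\times\mathbb{Z}_2$.

\section{Preliminaries}\label{prelim}

We quote two standard results.

\begin{Proposition}[Kawamata--Viehweg vanishing \cite{K}, \cite{V}]\label{KV}
Let $D$ be a divisor on a smooth surface $X$. Suppose that $D-K_X$ is numerically equivalent to $N+\frac12A$, where $N$ is a nef and big $\mathbb{Q}$-divisor and $A$ is a smooth curve, possibly empty or disconnected. Then $h^1(X,D)=h^2(X,D)=0$.
\end{Proposition}

\begin{Proposition}[Sections 2 and 3 in \cite{Par}]\label{bidouble}
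Let $\pi:X\to Y$ be a bidouble cover of smooth surfaces. Its branch divisor has normal crossings and equals $D_1+D_2+D_3$, where $D_i$ is the image of the curves fixed by the $i$-th involution. Each $D_i$ is smooth, and
$$\pi_*\OO_X=\OO_Y\oplus\bigoplus_{i=1}^3\OO_Y(-L_i),\qquad 2L_i\equiv D_j+D_k\quad\text{for }\{i,j,k\}=\{1,2,3\}.$$
If $\Pic Y$ is torsion free, the $D_i$ determine the cover up to isomorphism.
\end{Proposition}

For the rest of this section, $\pi:X\to Y$ is a finite morphism of degree 4 between smooth surfaces, with ramification divisor $R$.

The map $\pi$ is flat, so it has an $\OO_Y$-linear trace. For a divisor $d$ on $Y$ and a section $\sigma$ of $\pi^*d$, the value of $\Tr\sigma\in H^0(Y,d)$ at $p$ is the sum of the four values of $\sigma$ over $p$, counted with multiplicity. Thus
\begin{equation}\label{trace}
\sigma=\pi^*a+w,\qquad\text{where } a=\tfrac14\Tr\sigma \text{ and } \Tr w=0.
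\end{equation}
We call such a section $w$ \emph{trace-free}. This property is preserved when $w$ is multiplied or divided by a section pulled back from $Y$.

\begin{Lemma}\label{galois}
If $Y$ is simply connected and $2R=\pi^*B$ for a divisor $B$ on $Y$, then $\pi$ is a bidouble cover with branch divisor $B$.
\end{Lemma}
\begin{proof}
This is a standard monodromy argument. Let $C\subset X$ be an irreducible curve with ramification index $r$, and let $b$ be the multiplicity of $\pi(C)$ in $B$. Then $2(r-1)=rb$, so $(r,b)$ is $(1,0)$ or $(2,1)$. Hence $B$ is reduced, $\pi$ is \'etale over $Y\setminus B$, and a small loop around any component of $B$ acts on the four sheets as a product of two disjoint transpositions.

Since $Y$ is simply connected, the conjugates of these loops generate $\pi_1(Y\setminus B)$. The monodromy group therefore lies in the Klein four-group, and equals it by transitivity. So the cover of $Y\setminus B$ is Galois with this group. Its deck transformations extend to $X$, because $X$ is normal and finite over $Y$.
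\end{proof}

\begin{Lemma}\label{restriction}
Let $e\subset Y$ be a smooth curve with $\pi^*e=2E$, where $E$ is reduced and irreducible, but possibly singular. Then the Cartier divisor $2(R-E)|_E$ is the pull-back of a divisor on $e$.
\end{Lemma}
\begin{proof}
The restriction is defined because $E$ has multiplicity 1 in $R$. Near a point of $E$, take analytic coordinates $(s,t)$ on $Y$ with $e=\{s=0\}$, and write $\pi^*s=y^2$ with $y$ a local equation of $E$. Since $\pi^*(ds\wedge dt)=2y\,dy\wedge dt$, the divisor $R-E$ is the zero divisor of $dy\wedge dt$. Now $\Omega_{E/e}$ is the quotient of $\Omega_X|_E$ by $dy$ and $dt$. So $(R-E)|_E$ is defined by the zeroth Fitting ideal of $\Omega_{E/e}$.

On the other hand, $E\to e$ is flat of degree 2, so it is locally given by an equation $v^2=b(t)$, and this Fitting ideal is $(v)$. Thus $2(R-E)|_E$ has local equation $b(t)$. It is the pull-back of the discriminant divisor of $E\to e$.
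\end{proof}

\section{Examples}\label{examples}

Let $\Sigma$ be the plane blown up at four points $P_1,\dots,P_4$, no three of them collinear. Write $l$ for the class pulled back from a line, $e_i$ for the exceptional curves, and $e_{ij}\equiv l-e_i-e_j$ for the strict transform of the line $P_iP_j$. The class
$$H=-K_\Sigma\equiv 3l-e_1-e_2-e_3-e_4$$
embeds $\Sigma$ in $\PP^5$ as the quintic del Pezzo surface. This surface is simply connected and $\Pic\Sigma\cong\mathbb{Z}^5$. Put
$$f_i=l-e_i\quad(1\leq i\leq4),\qquad f_5=2l-e_1-e_2-e_3-e_4.$$
These five classes are linearly independent, and each $H-f_i$ is effective. The following properties are classical (see \cite[Sections 8.2 and 8.5]{D}).

\begin{Fact}\label{dP}
\begin{enumerate}
\item[i)] The lines of $\Sigma\subset\PP^5$ are the ten curves $e_i$, $e_{ij}$, and their sum lies in $|2H|$. Each line meets three others, and no three lines meet pairwise.
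\item[ii)] Each $|f_i|$ is a base point free pencil of conics. Its members are smooth or are pairs of distinct meeting lines. Every such pair belongs to one of the five pencils.
\item[iii)] The automorphisms of $\Sigma$ induce all permutations of $f_1,\dots,f_5$. Any two disjoint lines are mapped to $e_1,e_2$ by some automorphism.
\item[iv)] The classes $\alpha$ with $\alpha H=0$ and $\alpha^2=-2$ are the twenty differences $f_a-f_b$, $a\neq b$.
\end{enumerate}
\end{Fact}

\begin{Example}[Burniat surfaces \cite{Bu}, \cite{Pet}, \cite{Cat}]\label{burniat}
A \emph{Burniat surface with $K^2=5$} is a bidouble cover of $\Sigma$ with branch data
\begin{align*}
D_1&=e_3+e_{12}+e_{14}+m_1,\\
D_2&=e_1+e_{23}+e_{24}+m_2,\\
D_3&=e_2+e_{13}+e_{34}+m_3,
\end{align*}
where $m_i\in|f_i|$ is smooth and $D_1+D_2+D_3$ has normal crossings. This is the family of \cite[Example 3.1]{Z}.
\end{Example}

\section{Divisors and pencils of $S$}\label{divisors}

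\begin{Notation}\label{setup}
From now on $S$ is as in Theorem \ref{main}. We have $h^0(S,2K_S)=K_S^2+1=6$, and $|2K_S|$ is base point free because $K_S^2\geq5$ \cite{Re}. The image of $\phi$ is therefore a smooth, nondegenerate, linearly normal surface of degree $(2K_S)^2/4=5$ in $\PP^5$. The only such surface is the quintic del Pezzo surface $\Sigma$ \cite[Theorem 8]{Na}. In particular $2K_S\equiv\phi^*H$.
\end{Notation}

The next lemma, and the idea of comparing Betti numbers, are from \cite[Proposition 4.4 and Lemma 5.1]{MP1}.

\begin{Lemma}\label{lines}
The morphism $\phi:S\to\Sigma$ is finite. For a line $e\subset\Sigma$, either $\phi^*e$ is a smooth curve, or $\phi^*e=2E$ with $E$ reduced and irreducible.
\end{Lemma}
\begin{proof}
Noether's formula gives $b_2(S)=10-K_S^2=b_2(\Sigma)$. So $\phi^*$ is an isomorphism on rational second cohomology, with inverse $\frac14\phi_*$. Every curve $C\subset S$ is then numerically equivalent to $\frac14\phi^*\phi_*C$, and in particular no curve is contracted.

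It also follows that each component of $\phi^*e$ is numerically a positive multiple of $\phi^*e$. As $(\phi^*e)^2=-4$, two distinct components would have negative intersection number. Hence $\phi^*e=rE$ with $E$ reduced and irreducible, and $rK_SE=2$ gives $r\leq2$. If $r=1$, then $E$ has arithmetic genus 0, so it is smooth.
\end{proof}

We call the line $e$ \emph{odd} in the first case and \emph{even} in the second. The ramification divisor of $\phi$ satisfies $R\equiv K_S+\phi^*H\equiv3K_S$. Since every bicanonical section is a pull-back,
\begin{equation}\label{notracefree}
\phi^*H\text{ has no nonzero trace-free section.}
\end{equation}

The following lemma amounts to the connectedness statement in \cite[Proposition 4.2]{Z}, which is deduced there from Xiao's theorem.

\begin{Lemma}\label{pencil}
Let $f$ be one of the $f_i$. Every member of $|\phi^*(3f)|$ has the form $\phi^*(c_1+c_2+c_3)$ with $c_1,c_2,c_3\in|f|$.
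\end{Lemma}
\begin{proof}
Since $H-f$ is effective, \eqref{notracefree} shows that $\phi^*f$ has no nonzero trace-free section. So $h^0(S,\phi^*f)=2$. Let $u:S\to\PP^1$ be the corresponding morphism and $S\to C\to\PP^1$ its Stein factorization. As $q(S)=0$, the curve $C$ is rational, and so $h^0(S,\phi^*f)=1+\deg(C/\PP^1)$. Hence $u$ has connected fibers, and $H^0(S,\phi^*(3f))=u^*H^0(\PP^1,\OO(3))$.
\end{proof}

The next statement is equivalent to \cite[Proposition 4.10]{Z}. Here it comes from a single dimension count.

\begin{Proposition}\label{eight}
There is a pair of meeting lines on $\Sigma$ such that the other eight lines are all even.
\end{Proposition}
\begin{proof}
Write $e_1+e_2+e_3+e_4=x+y$, where $x$ is the sum of the $k$ even lines among them and $y$ is the sum of the odd ones. Then $D=\phi^*(2l)-\frac12\phi^*x$ is an integral divisor, the curve $\phi^*y$ is smooth, and
$$2D\equiv\phi^*(4l-x),\qquad 2(D-K_S)\equiv\phi^*l+\phi^*y.$$
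Proposition \ref{KV} with $N=\frac12\phi^*l$ and Riemann--Roch give
$$h^0(S,D)=1+\tfrac12D(D-K_S)=1+\tfrac12(4l-x)(l+y)=3.$$
But $D-\phi^*(2l-x)$ is effective, so $h^0(S,D)\geq h^0(\Sigma,2l-x)\geq6-k$. Thus $k\geq3$, and $e_1,e_2$ are not both odd.

By Fact \ref{dP} iii), no two disjoint lines are both odd. By Fact \ref{dP} i), some pair of meeting lines therefore contains all the odd lines.
\end{proof}

The key result is the following. It is proved in Section \ref{proofkey}.

\begin{Proposition}\label{key}
There is a divisor $B$ on $\Sigma$ with $2R=\phi^*B$.
\end{Proposition}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Proposition \ref{key} and Lemma \ref{galois}, $\phi$ is a bidouble cover with branch divisor $B$. From $\phi^*B\equiv6K_S\equiv\phi^*(3H)$ we get $B\equiv3H$, as $\Pic\Sigma$ is torsion free. Take $D_i$ and $L_i$ as in Proposition \ref{bidouble}, and put $\alpha_i=L_i-H$. The relations $2L_i\equiv B-D_i$ give
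$$D_i\equiv H-2\alpha_i,\qquad \alpha_1+\alpha_2+\alpha_3\equiv0.$$

Step 1: \emph{The classes $\alpha_i$.}

Since $p_g(S)=q(S)=0$, the sheaves $\OO_S$ and $\OO_\Sigma$ have the same cohomology. The same holds for $2K_S\equiv\phi^*H$ and $H$: both have $h^0=6$ and no higher cohomology. By the decomposition of $\phi_*\OO_S$, the classes $-L_i=K_\Sigma-\alpha_i$ and $H-L_i=-\alpha_i$ have no cohomology at all. Serre duality and Riemann--Roch yield
$$0=\chi(\Sigma,\pm\alpha_i)=1+\tfrac12(\alpha_i^2\pm\alpha_iH)$$
for both signs. So $\alpha_iH=0$ and $\alpha_i^2=-2$.

By Fact \ref{dP} iv), each $\alpha_i$ is a difference of two of the independent classes $f_1,\dots,f_5$. Three such differences with sum zero must be $f_a-f_b$, $f_b-f_c$, $f_c-f_a$ in some order, with $a,b,c$ distinct. After applying an automorphism of $\Sigma$ and renumbering the $D_i$, we have
$$\alpha_1\equiv f_3-f_1,\qquad\alpha_2\equiv f_1-f_2,\qquad\alpha_3\equiv f_2-f_3.$$

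Step 2: \emph{The branch data.}

The divisor $D_1\equiv3l-3e_1-e_2+e_3-e_4$ has intersection number $-1$ with each of $e_3$, $e_{12}$, $e_{14}$, so it contains these lines. Therefore $D_1=e_3+e_{12}+e_{14}+m_1$ with $m_1\in|f_1|$, and $m_1$ is smooth because $D_1$ is. Permuting the indices $1,2,3$ cyclically gives $D_2$ and $D_3$. The sum $D_1+D_2+D_3$ has normal crossings by Proposition \ref{bidouble}. These are the data of Example \ref{burniat}, so $S$ is a Burniat surface.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{proofkey}

Choose a pair of lines as in Proposition \ref{eight}. It is a member $c_0$ of a pencil of conics $|f|$. Let $I\equiv2H-f$ be the sum of the other eight lines. They are even, so $2R-\phi^*I$ is effective. It is the zero divisor of a section $\sigma$ of
$$\phi^*(3H-I)\equiv\phi^*(H+f).$$
Write $\sigma=\phi^*a+w$ with $w$ trace-free, as in \eqref{trace}.

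\begin{Lemma}\label{vanish}
The section $w$ vanishes on the inverse image of every line of $I$.
\end{Lemma}
\begin{proof}
Let $e$ be such a line and $\phi^*e=2E$. The divisor of $\sigma$ is $2(R-E)-\phi^*(I-e)$, and neither term contains $E$. By Lemma \ref{restriction}, the divisor of $\sigma|_E$ is the pull-back of a divisor on $e\cong\PP^1$. The latter is effective of degree $(H+f)e$, so it is the divisor of a section $a_e$ of $\OO_e(H+f)$. Since $E$ is reduced, irreducible and projective, we can scale $a_e$ so that $\sigma|_E=\phi^*a_e$.

For $p\in e$, all the values of $\sigma$ over $p$ now equal $a_e(p)$, and so does their average $a(p)$. Hence $w=\sigma-\phi^*a$ vanishes on $E$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{key}]
If $w=0$, we take $B=I+\operatorname{div}(a)$. Suppose that $w\neq0$, and let $W\equiv\phi^*(H+f)$ be its zero divisor. By Lemma \ref{vanish}, the divisor $2W-\phi^*I\equiv\phi^*(3f)$ is effective. Lemma \ref{pencil} gives
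$$2W=\phi^*J,\qquad J=I+c_1+c_2+c_3,\qquad c_1,c_2,c_3\in|f|.$$

Case 1: \emph{$J$ is reduced.} A curve of multiplicity $m\geq1$ in $W$ then has ramification index $2m$, so it has multiplicity $2m-1\geq m$ in $R$. Thus $R-W$ is effective. But
$$R-W+\phi^*f\equiv3K_S-\phi^*H\equiv K_S,$$
contradicting $p_g(S)=0$.

Case 2: \emph{$J$ is not reduced.} The members of $|f|$ are reduced and pairwise disjoint. So either two of $c_1,c_2,c_3$ coincide, or some $c_i$ shares a line with $I$. In the latter case $c_i$ is a pair of lines disjoint from $c_0$, and so $c_i\leq I$. Either way $J\geq2c_i$ for some $i$, that is, $W\geq\phi^*c_i$. Dividing $w$ by the pull-back of an equation of $c_i$ gives a nonzero trace-free section of $\phi^*H$, contradicting \eqref{notracefree}.

Hence $w=0$. This proves the proposition and completes the proof of Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{MP3}
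\bibitem[Bu]{Bu} P. Burniat, Sur les surfaces de genre $P_{12}>0$, Ann. Mat. Pura Appl. (4) 71 (1966), 1--24.
\bibitem[Cat]{Cat} F. Catanese, Singular bidouble covers and the construction of interesting algebraic surfaces, Contemp. Math. 241 (1999), 97--120.
\bibitem[D]{D} I. Dolgachev, Classical algebraic geometry: a modern view, Cambridge University Press (2012).
\bibitem[K]{K} Y. Kawamata, A generalization of Kodaira--Ramanujam's vanishing theorem, Math. Ann. 261 (1982), 43--46.
\bibitem[M]{M} M. Mendes Lopes, The degree of the generators of the canonical ring of surfaces of general type with $p_g=0$, Arch. Math. 69 (1997), 435--440.
\bibitem[MP1]{MP1} M. Mendes Lopes, R. Pardini, A connected component of the moduli space of surfaces of general type with $p_g=0$, Topology 40 (2001), 977--991 (arXiv:math/9910012).
\bibitem[MP2]{MP2} M. Mendes Lopes, R. Pardini, The bicanonical map of surfaces with $p_g=0$ and $K^2\geq7$, Bull. London Math. Soc. 33 (2001).
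\bibitem[MP3]{MP3} M. Mendes Lopes, R. Pardini, A survey on the bicanonical map of surfaces with $p_g=0$ and $K^2\geq2$, in: Algebraic Geometry. A volume in memory of Paolo Francia, de Gruyter (2002).
\bibitem[Na]{Na} M. Nagata, On rational surfaces I, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. 32 (1960), 351--370.
\bibitem[Par]{Par} R. Pardini, Abelian covers of algebraic varieties, J. reine angew. Math. 417 (1991), 191--213.
\bibitem[Pet]{Pet} C. Peters, On certain examples of surfaces with $p_g=0$ due to Burniat, Nagoya Math. J. 66 (1977), 109--119.
\bibitem[Re]{Re} I. Reider, Vector bundles of rank 2 and linear systems on algebraic surfaces, Ann. of Math. 127 (1988), 309--316.
\bibitem[Sh]{Sh} Y. Shin, A characterization of Burniat surfaces with $K^2=4$ and of non nodal type, arXiv:1407.5785.
\bibitem[V]{V} E. Viehweg, Vanishing theorems, J. reine angew. Math. 335 (1982), 1--8.
\bibitem[Z]{Z} L. Zhang, Surfaces with $p_g=0$, $K^2=5$ and bicanonical maps of degree 4, arXiv:1011.1061.
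\end{thebibliography}
\end{document}
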